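\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{exam}{Example}
\newcommand{\pf}[1]{\noindent{\it #1:}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\allowdisplaybreaks

\title{Feedback Against an Energy-Limited Jammer:\\
Capacity, the $8/9$ Threshold, and Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study communication with feedback when a transmitter of power $P$ faces a jammer of power $N$ who knows the message and sees every transmission. We find the capacity for every level of additional Gaussian noise. It is achieved at blocklength $n$ with $O(\log n)$ feedback bits and no secret key, provided that the receiver may toss coins. The coins are essential: with $o(n)$ feedback bits, deterministic codes have positive zero-error rate if and only if $N<8P/9$. The logarithmic amount of feedback is also necessary when $N>P/2$. Finally, we consider arbitrary networks of vector links with output feedback, attacked by one jammer with a total energy budget. Apart from a boundary case, such a network has exactly the capacity region of an explicit noiseless network.
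\end{abstract}

\section{Introduction}

Reliable communication against a jammer who knows the transmitted signal has been studied in both discrete and Euclidean models. For binary codes, Berlekamp~\cite{ber} showed that feedback raises the largest tolerable error fraction from $1/4$ to $1/3$. Haeupler, Kamath and Velingker~\cite{hkv} studied partial feedback, and Gupta, Guruswami and Zhang~\cite{ggz} showed that logarithmically many feedback bits are necessary and sufficient for Berlekamp's gain.

The Euclidean model goes back to Blachman~\cite{bla}. The transmitter has power $P$ and the jammer has power $N$. Without feedback, positive rates exist exactly when $N<P/2$, and finding the capacity is an open sphere-packing problem. With feedback, Joshi, Purkayastha, Zhang, Budkuley and Jaggi~\cite{joshi} obtained positive rates for $N/P$ up to $8/9$ and gave converse bounds. This left a gap to the obvious limit $N/P=1$. The recent preprint~\cite{norm} is devoted to feedback capacity under norm-limited deterministic noise. We claim no novelty for the scalar formula $\frac12\ln(P/N)$ with full feedback and no random noise.

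Our work determines what feedback must supply in this model. We first find the capacity when Gaussian noise is present as well, and achieve it with $O(\log n)$ feedback bits. It equals the value of the correlated jamming game of M\'edard~\cite{med}. Rates of this kind were known under list decoding or with randomness hidden from the jammer~\cite{lf,myopic}; our code hides nothing and decodes uniquely. We then show that the constant $8/9$ of~\cite{joshi} is the exact threshold for deterministic codes with sublinear feedback. From $8/9$ on, a deterministic code needs essentially as many feedback bits as message bits. This contrasts with the binary result of~\cite{ggz}.

Our last result concerns networks. Koetter, Effros and M\'edard~\cite{kem} proved that independent memoryless links can be replaced by noiseless ones, and Kosut and Kliewer~\cite{kk} treated links with separate adversarial states. We obtain an exact replacement when a single jammer moves its energy freely among all links and time steps. The proof uses the stacking and emulation method of~\cite{kem}, together with a jammer that tracks the power on each link.

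\section{Model and Preliminaries}

Rates are in nats, $P,N>0$, and $\ln^+x=\max\{\ln x,0\}$. A scalar link is described by
\begin{align*}
Y_t=X_t+Z_t+W_t,\qquad t=1,\ldots,n,
\end{align*}
where $Z_t$ is the jamming signal and the $W_t$ are independent centered Gaussians of variance $\sigma^2\ge0$.

\begin{dfn}
A code has $M$ messages and rate $(\ln M)/n$. After time $t$ the receiver sends a noiseless feedback symbol $F_t$, which depends on $Y_1,\ldots,Y_t$ and on the coins it has tossed so far. The input $X_t$ is a function of the message and $F_1,\ldots,F_{t-1}$. We require $\sum_tX_t^2\le nP$ for all messages and feedback sequences.

The jammer chooses $Z_t$ knowing the code, the message, $X_t$, and everything that happened before time $t$, including all coin tosses. It is \emph{admissible} if $\sum_tZ_t^2\le nN$ always. The error probability is the supremum over messages and admissible jammers.

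The code has \emph{full feedback} if $F_t$ includes $Y_t$. It uses $b$ \emph{feedback bits} if the $F_t$ lie in fixed finite sets whose product has at most $2^b$ elements. It is \emph{deterministic} if no coins are tossed.
\end{dfn}

The capacity is the supremum of the rates achievable with vanishing error as $n\to\infty$. In our codes for this link the transmitter falls silent if its next symbol would violate the energy constraint. It therefore suffices to check the constraint on the executions that we analyze.

\begin{dfn}
A jammed network is a finite directed graph, possibly with cycles, with a real matrix $H_e$ on each edge $e$. The edge delivers
\begin{align*}
Y_t^{(e)}=H_eX_t^{(e)}+Z_t^{(e)}
\end{align*}
to its head and, as feedback, to its tail. There are finitely many independent uniform messages, each with a source node and a set of sink nodes. A node computes its inputs from its own messages and the outputs it has seen at earlier times.

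The jammer knows all messages and signals and obeys $\sum_{e,t}\|Z^{(e)}_t\|^2\le nN$. For all messages and all such jamming sequences, the code must satisfy $\sum_{e,t}\|X_t^{(e)}\|^2\le nP$. The region $\mathcal R(P,N)$ is the closure of the set of rate vectors achievable with vanishing error probability, averaged over the messages, against the worst jammer.
\end{dfn}

\begin{dfn}
Give the edges of the same graph capacities $C_e\ge0$. As in~\cite{acly}, a noiseless code of length $n$ has some finite number of rounds. In round $t$, edge $e$ carries an element of a fixed set $\mathcal A_{e,t}$, computed by its tail from its messages and earlier receptions. We require $\sum_t\ln|\mathcal A_{e,t}|\le nC_e$. The region $\mathcal R_0((C_e))$ is the closure of the set of rate vectors achievable with vanishing average error as $n\to\infty$.
\end{dfn}

We need three tools. The first is a worst-case form of the refinement idea of Schalkwijk and Kailath~\cite{sk}.

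\begin{lemma}\label{lem:sk}
Let $a>1$, $x_1=u$, $y_t=x_t+e_t$ and $x_{t+1}=-ae_t$. Then
\begin{align*}
\sum_{t=1}^ra^{1-t}y_t=u+a^{1-r}e_r,\qquad
\sum_{t=1}^rx_t^2\le u^2+a^2\sum_{t<r}e_t^2 .
\end{align*}
\end{lemma}
\pf{Proof} The first sum telescopes. The second statement is immediate.\eop

The second is a list-decoding bound that holds at several times at once.

\begin{lemma}\label{lem:list}
Fix $0<\theta<P$, $R,\delta>0$ and an integer $J\ge2$. Put $C=\frac12\ln(P/\theta)$, $\ell=\lfloor n/J\rfloor$, $t_j=j\ell$ and
\begin{align*}
E(t)=\theta\,[\,t(1+2C)-2n(R+\delta)\,].
\end{align*}
There is a constant $L$ such that, for large $n$, there are $\lceil e^{nR}\rceil$ codewords with the following properties. Each consists of $J-1$ blocks of length $\ell$ and energy $\ell P$. For each $1\le j<J$ and $v\in\mathbb R^{t_j}$, at most $L$ codewords have their first $t_j$ symbols within squared distance $E(t_j)$ of $v$.
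\end{lemma}
\pf{Proof} Draw all blocks independently and uniformly from the sphere. The part of the sphere inside a ball of squared radius $d$ lies on the boundary of a convex subset of that ball, so its area is at most the area of the ball's boundary. Its probability is therefore at most
\begin{align*}
\Big(\frac{d}{\ell P}\Big)^{\frac{\ell-1}2}
\le\exp\Big[\frac{\ell-1}2\Big(\frac d{\ell\theta}-1-2C\Big)\Big],
\end{align*}
where we used $\ln x\le x-1$.

Fix $j$ with $E(t_j)\ge0$, and fix $v$. Round the squared distance in each block up to an integer, and sum over the polynomially many resulting tuples. This shows that a codeword is within squared distance $E(t_j)+\theta\delta n$ of $v$ with probability at most $n^{O(1)}e^{-n(R+\delta/2)}$.

Only vectors $v$ of norm $O(\sqrt n)$ matter. They have a net of size $e^{Kn}$, with $K$ constant, such that every ball of squared radius $E(t_j)$ about one of them lies in a ball of squared radius $E(t_j)+\theta\delta n$ about a net point. The probability that one of the latter balls contains $L+1$ codewords is at most $Je^{Kn}e^{-(L+1)n\delta/3}$ for large $n$. Take $L>3K/\delta$.\eop

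The third is the outer coding step of~\cite{kem}.

\begin{lemma}\label{lem:stack}
Consider a fixed system with independent uniform messages of $nR_i$ nats and error probability at most $\lambda$. Suppose that, for arbitrarily large $K$, a noiseless procedure with shared randomness reproduces $K$ independent runs of the system, except with probability tending to zero. Then there are deterministic noiseless codes, with the same rounds and edge alphabets, that carry $K\max\{(1-\lambda)nR_i-1,0\}$ nats of message $i$ with error tending to zero.
\end{lemma}
\pf{Proof} By Fano's inequality, in one run each sink's estimate has mutual information at least $(1-\lambda)nR_i-\ln2$ with message $i$. Encode each long message across the runs by a random codebook with independent uniform entries. Averaged over the codebooks, the runs have independent uniform messages, so joint typicality decoding succeeds with probability tending to one. Now fix good values of the codebooks and of the shared randomness.\eop

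We also use the strong functional representation lemma of Li and El Gamal~\cite{leg}. Let $U,V$ be Euclidean random vectors with mutual information $I<\infty$ bits. There are a variable $\Omega$, independent of $U$, and a prefix-free description computed from $(U,\Omega)$, of expected length at most $I+\log_2(I+1)+5$ bits. The description and $\Omega$ determine a variable whose joint law with $U$ is that of $V$.

\section{Main Results}

Theorem~\ref{thm:cap} gives the capacity of the scalar link and shows that very little feedback is needed to reach it.

\begin{theorem}\label{thm:cap}
With full feedback the capacity is zero for $N\ge P$. For $N<P$ it is
\begin{align*}
C=\begin{cases}
\frac12\ln\dfrac{P}{N+\sigma^2},&N+\sigma^2<\sqrt{PN},\\[2ex]
\frac12\ln\Big(1+\dfrac{(\sqrt P-\sqrt N)^2}{\sigma^2}\Big),&\text{otherwise}.
\end{cases}
\end{align*}
Every rate below $C$ is achieved, with error $O(n^{-1/2})$, using $O(\log n)$ feedback bits sent in a bounded number of rounds.
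\end{theorem}

The code combines list decoding with hashing, a combination used against jammers in~\cite{lan}. The transmitter stops as soon as it learns that it is on the receiver's list. We show that delaying this moment is so expensive that the jammer is left with less energy than the transmitter.

\medskip
\pf{Proof} \emph{Converse.} We use the jammers of~\cite{med,myopic}. If $N\ge P$, take $Z_t=-X_t$. In the second case of the formula take $Z_t=-\sqrt{N/P}\,X_t$. This leaves a Gaussian channel of capacity $C$, which feedback does not increase~\cite{ct}.

In the first case put $\alpha=(N+\sigma^2)/P$, so that $\alpha^2P<N$. Take $Z_t=-\alpha X_t+G_t$, with independent centered Gaussians $G_t$ of variance $\nu<N-\alpha^2P$. By Chebyshev's inequality the budget is exceeded with probability $o(1)$, so stopping the jammer in that event changes the error by $o(1)$. The rate is thus at most
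$\frac12\ln\big(1+(1-\alpha)^2P/(\nu+\sigma^2)\big)$.
This tends to $\frac12\ln(1/\alpha)=C$ as $\nu\uparrow N-\alpha^2P$.

\emph{An energy inequality.} Let $\beta\in(0,1]$ minimize
\begin{align*}
\theta=S^2+\beta^2\sigma^2,\qquad S=(1-\beta)\sqrt P+\beta\sqrt N .
\end{align*}
With $g=\sqrt P-\sqrt N$, the minimizer is $\min\{1,g\sqrt P/(g^2+\sigma^2)\}$. Substitution gives $C=\frac12\ln(P/\theta)$. Put $\kappa=\beta S/\sqrt N$. If $\|c\|^2=tP$, the Cauchy--Schwarz inequality gives, for every $z$,
\begin{align}
\|(1-\beta)c-\beta z\|^2
&\le S\Big(\frac{(1-\beta)\|c\|^2}{\sqrt P}+\frac{\beta\|z\|^2}{\sqrt N}\Big)\nonumber\\
&=tS^2+\kappa(\|z\|^2-tN).\label{eq:cs}
\end{align}
The choice $z=-c$ yields $P-\theta\le\kappa(P-N)$. Since $2\theta C=\theta\ln(P/\theta)\le P-\theta$, we get
\begin{align}
N+2\theta C/\kappa\le P.\label{eq:slope}
\end{align}
Fix $0<R<C$. Put $\delta=(C-R)/2$ and $\Delta=2\theta\delta/\kappa$; by \eqref{eq:slope}, $\Delta\le P-N$. Choose $J$ with $P/J\le\Delta/4$, and take the codewords $c(m)$ of Lemma~\ref{lem:list}.

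\emph{First phase.} The transmitter starts sending $c(m)$. At each time $t_j$, $1\le j<J$, the receiver lists the messages whose codewords so far are within squared distance $E(t_j)$ of $\beta(Y_1,\ldots,Y_{t_j})$. There are at most $L$ of them.

Regard messages as polynomials of degree less than $n$ over a prime field of size between $n^2$ and $2n^2$. After forming the list, the receiver draws a uniform field element. It feeds back this element and the values of the listed polynomials there. If one of the values matches its own, the transmitter records $j$ and the position of the match, and is silent until time $t_{J-1}$. Each list is fixed before its field element is drawn, so a false match occurs with probability at most $JL/n$.

Write $c=c(m)$ and $Q(t)=\sum_{s\le t}Z_s^2$. The sums
\begin{align*}
\sum_{s\le t_j}(W_s^2-\sigma^2),\qquad
\sum_{s\le t_j}W_s\big((1-\beta)c_s-\beta Z_s\big)
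\end{align*}
are martingales with variance $O(n)$, uniformly over admissible jammers. With probability $1-O(n^{-1/2})$, all of them are at most $n^{3/4}$ in absolute value, every $|W_s|$ is at most $n^{1/4}$, and no false match occurs. Assume this from now on.

Suppose that $m$ is on none of the first $j$ lists, and put $t=t_j$. On the first $t$ symbols, $c-\beta Y=(1-\beta)c-\beta Z-\beta W$. By \eqref{eq:cs},
\begin{align*}
E(t)<t\theta+\kappa(Q(t)-tN)+3n^{3/4}.
\end{align*}
Using $R+\delta=C-\delta$ and \eqref{eq:slope}, this becomes
\begin{align}
nN-Q(t)\le(n-t)P-\Delta n+O(n^{3/4}).\label{eq:left}
\end{align}
Inequality \eqref{eq:left} also holds at $t=0$. Its right side is negative at $t=t_{J-1}$ for large $n$. Hence $m$ appears on a first list, say the $j$th. Applying \eqref{eq:left} at $t_{j-1}$ shows that the jammer has at most
\begin{align}
(n-t_j)P-\Delta n/2\label{eq:adv}
\end{align}
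energy left. The transmitter has $(n-t_j)P$ left.

\emph{Second phase.} Encode $j$ and the list position as an integer $0\le k<JL$. Choose constants $d>0$, $a>1$ and $r$ with
\begin{gather*}
(JLd)^2\le\Delta/8,\qquad(a^2-1)N\le\Delta/8,\\
a^{1-r}(\sqrt N+1)<d/2 .
\end{gather*}
In the $r$ channel uses after $t_{J-1}$, run Lemma~\ref{lem:sk} with $u=kd\sqrt n$. For $y_t$ the receiver uses the integer in $[-n,n]$ nearest to its output, and it feeds this integer back. Then $e_t$ differs from the corresponding jamming symbol by at most $n^{1/4}+1$.

By Lemma~\ref{lem:sk} and \eqref{eq:adv}, the energy needed up to any of these uses is at most $(n-t_j)P-\Delta n/4+O(n^{3/4})$, which the transmitter has. The receiver's estimate of $u$ is off by less than $d\sqrt n/2$. It therefore learns $k$, and hence $m$. There are $J-1+r$ feedback rounds of $O(\log n)$ bits each.\eop

\subsubsection*{Deterministic codes}

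The receiver's coins served only to tell the transmitter whether it was on a list. Theorem~\ref{thm:det} shows that they cannot be removed.

\begin{theorem}\label{thm:det}
Let $\sigma=0$. If $N<8P/9$, there are deterministic zero-error codes of positive rate with $O(\log n)$ feedback bits. If $N\ge8P/9$, every deterministic zero-error code with $b$ feedback bits has $M=O(2^bn^{7/2})$.
\end{theorem}

The code is built from the following method of sending one bit when the jammer's remaining energy depends on the value of that bit. In the lemma, and in the direct part of the theorem, signals are divided by $\sqrt n$ and energies by $n$.

\begin{lemma}\label{lem:duel}
Let $\sigma=0$ and $\xi>0$. Suppose that the transmitter holds $i\in\{1,2\}$, and that the receiver knows numbers $N\ge\rho_1\ge\rho_2\ge0$ such that the jammer has at most $\rho_i$ energy left. For large $n$ there is a deterministic protocol, with a bounded number of channel uses and $O(\log n)$ feedback bits, after which the receiver knows $i$ and a number $D\in[0,\rho_i]$ such that:
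\begin{enumerate}
\item the jammer has spent at least $D$;
\item if $i=1$, the transmitter has spent at most
$\min\{\frac98D,\ \frac38\rho_1+\frac34\rho_2\}+\xi$;
\item if $i=2$, it has spent at most
$\frac98D+\frac38(\rho_1-\rho_2)+\xi$.
\end{enumerate}
\end{lemma}
\pf{Proof} Let $g=\sqrt{\xi/2}$. Before each use the receiver announces $u\in[0,g]$. The transmitter sends $u$ if $i=1$ and $u-g$ if $i=2$. The receiver projects its output onto $[u-g,u]$, obtaining a point $u-s$. It adds $d_1=s^2$ and $d_2=(g-s)^2$ to two counters $D_1,D_2$, which start at zero.

The counter $D_i$ never exceeds the energy spent by the jammer. The receiver stops when some $D_j>\rho_j$, and then knows that $i\ne j$. Since $d_1+d_2\ge g^2/2$, it stops after a bounded number of uses.

To choose $u$, let $\Gamma$ be the point of $[0,\rho_1-\rho_2]$ nearest to $D_1-D_2$, and define
\begin{align*}
\Phi_1=\tfrac98D_1-\tfrac34\Gamma,\qquad
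\Phi_2=\tfrac98D_2+\tfrac38\Gamma .
\end{align*}
In one use, $\Gamma$ changes by $\mu(d_1-d_2)$ for some $\mu\in[0,1]$. The increment $(a_1,a_2)$ of $(\Phi_1,\Phi_2)$ is therefore a convex combination of $\frac98(d_1,d_2)$ and $(a,a)$, where
\begin{align*}
a=\tfrac38s^2+\tfrac34(g-s)^2\ge g^2/4 .
\end{align*}
By concavity of the square root, $\sqrt{a_1}+\sqrt{a_2}\ge g$. The receiver can thus choose the next $u$ so that $u^2\le a_1$ and $(g-u)^2\le a_2$.

The first use costs at most $g^2$. The later ones together cost at most $\Phi_i$, evaluated just before the last use. At that moment $D_1\le\rho_1$ and $D_2\le\rho_2$; let $D$ be the value of $D_i$ then. Statements 2) and 3) follow because $0\le\Gamma\le\rho_1-\rho_2$, and because $\Phi_1$ is nondecreasing in both counters and equals $\frac38\rho_1+\frac34\rho_2$ at $(\rho_1,\rho_2)$. Rounding each $u$ to a multiple of $g/n$ adds $o(1)$ to the energy.\eop

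\pf{Proof of Theorem~\ref{thm:det}} \emph{Direct part.} Write $P=\frac98N+2\varepsilon$. Choose $0<\delta\le N$ with $3\sqrt{N\delta}\le\varepsilon$, and put $K=\lfloor2N/\delta\rfloor+1$. Choose $0<\eta\le\delta/4$ with $3K\eta\le\varepsilon$, and put $\zeta=\eta^2/(8N\delta)$.

By the Gilbert--Varshamov bound there are exponentially many vectors $c(m)$ of length $\lfloor n/(2K)\rfloor$ and energy $\delta$, with pairwise inner products at most $\zeta\delta$. Given $y$ with $\|y\|\le2\sqrt N$, call $m$ \emph{exceptional} if $\langle y,c(m)\rangle\ge\eta$. If $k\ge1$ messages are exceptional, pairing $y$ with the sum of their vectors gives $\eta^2\le4N\delta(1/k+\zeta)$. Hence $k\le L:=\lceil1/\zeta\rceil$.

The code works in stages. The receiver keeps a message, called the \emph{leader}, and numbers $r\ge r'$. The jammer has at most $r$ energy left if the true message is the leader, and at most $r'$ otherwise. After $j$ stages the transmitter has at least
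\begin{align}
\tfrac38r+\tfrac34r'+2\varepsilon-3j\eta\label{eq:inv}
\end{align}
energy left. Initially $r=r'=N$ and the leader is arbitrary. When $r'<0$, the receiver outputs the leader.

A stage begins with the transmission of $c(m)$. The output $y$ has norm at most $2\sqrt N$. The jammer has spent at least $w_0=(\|y\|-\sqrt\delta)^2$. If $m$ is not exceptional, it has spent at least $w=\max\{w_0,\|y\|^2+\delta-2\eta\}$. Put
\begin{align*}
r_1=r-w_0,\qquad r_2=r'-w_0,\qquad r_3=r'-w .
\end{align*}
These bound the jammer's remaining energy when $m$ is, respectively, the leader, another exceptional message, or neither. We have $r_1\ge r_2\ge r_3$ and $\frac34(r_2-r_3)\le3\sqrt{N\delta}\le\varepsilon$. Moreover,
\begin{align*}
\tfrac38w_0+\tfrac34w\ge\tfrac98\big(\|y\|-\tfrac13\sqrt\delta\big)^2+\delta-\tfrac32\eta
\ge\delta-\tfrac32\eta .
\end{align*}
So in stage $j+1\le K$ the transmitter now has at least
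\begin{align}
\tfrac38r_1+\tfrac34r_3+2\varepsilon-3j\eta-\tfrac32\eta
\ \ge\ \tfrac38r_1+\tfrac34r_2+\eta\label{eq:enough}
\end{align}
energy left. If $r_2<0$, the true message is the leader and the receiver stops.

Otherwise the receiver names at most $L^2$ positions in the binary expansions of the messages that separate the leader and the exceptional messages from one another. The bits in these positions form a message's \emph{label}. The receiver also announces the leader's label. Using Lemma~\ref{lem:duel} with $(\rho_1,\rho_2)=(r_1,r_2)$ and $\xi=\eta/(L^2+1)$, the transmitter reports whether it has that label ($i=1$) or not ($i=2$).

If $i=1$, the true message is the leader or is not exceptional. Keep the leader, and set $r=r_1-D$ and $r'=r_3-D$.

If $i=2$, the transmitter sends its whole label, one bit at a time, by Lemma~\ref{lem:duel}. Each time, $\rho_1=\rho_2$ is $r_2$ minus the numbers $D$ obtained so far in this stage. Let $D\le r_2$ now denote their total. The energy used for all these bits, including the first, is at most $\frac98D+\frac38(r_1-r_2)+\eta$. The exceptional message with this label becomes the leader; if there is none, any message does. Set $r=r_2-D$ and $r'=r_3-D$.

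In both cases the cost is at most the right side of \eqref{eq:enough}, so the transmitter can pay it. Subtracting $\frac98D+\eta$ in the first case, or $\frac98D+\frac38(r_1-r_2)+\eta$ in the second, from the left side of \eqref{eq:enough} gives \eqref{eq:inv} for $j+1$. Each stage lowers $r'$ by at least $\delta/2$, so at most $K$ stages are needed. After padding each use of Lemma~\ref{lem:duel} to a fixed length, they take $n/2+O(1)$ channel uses and $O(\log n)$ feedback bits.

\emph{Converse.} We return to unnormalized units and put $A=2nP/3$. Run the code on each message $m$ with $Y_t=X_t/3$. Let $f(m)$ be the feedback sequence and $c(m)$ the input sequence. Let $\tau$ be the first time at which the input energy exceeds $A$; if there is none, put $\tau=n+1$ and $c_\tau=0$. Let $\bar c$ be the part of $c(m)$ before $\tau$, so $\|\bar c\|^2\le A$.

Classify the messages by $f$, by $\tau$, by the interval of length $\sqrt P/3$ that contains $c_\tau$, and by whether $\|\bar c\|^2\ge A/2$. If that inequality holds, also record the position and sign of a coordinate of $\bar c$ of largest absolute value. The square of this coordinate is at least $P/3$. There are $O(2^bn^{5/2})$ classes. We show that none contains $n+2$ messages.

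Suppose that one does. Among $n+2$ vectors in $\mathbb R^n$, two have nonnegative inner product. Apply this to the vectors $\bar c$, after deleting the recorded coordinate if there is one. We obtain messages $m,m'$ whose prefixes $\bar c,\bar c'$ either have inner product at least $P/3$, or have nonnegative inner product and energies below $A/2$. In both cases
\begin{align*}
\|\bar c/3-\bar c'\|^2\le\tfrac{10}9A-\tfrac29P .
\end{align*}

Now define one output sequence. Before $\tau$, let it be $\bar c/3$. The feedback then follows $f(m)=f(m')$, so the two messages transmit $c(m)$ and $c(m')$ through time $\tau$. At time $\tau$, let the output be $c_\tau(m)$. After $\tau$, let it be $(x_t+2x'_t)/3$, where $x_t,x_t'$ are the inputs of $m,m'$ given the feedback so far. Each message has at most $nP/3$ energy left after $\tau$, so $\sum_{t>\tau}(x_t-x_t')^2\le4nP/3$.

The jamming energy needed to produce this output from $m$ is at most
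\begin{align*}
\tfrac49A+\tfrac49\cdot\tfrac43nP=\tfrac89nP .
\end{align*}
From $m'$ it is at most
\begin{align*}
\tfrac{10}9A-\tfrac29P+\tfrac19P+\tfrac19\cdot\tfrac43nP<\tfrac89nP .
\end{align*}
Both jamming sequences are admissible, so the code errs on one of the two messages.\eop

The next theorem shows that the order $\log n$ in Theorems~\ref{thm:cap} and~\ref{thm:det} is optimal when $N>P/2$. It is the Euclidean counterpart of the lower bound in~\cite{ggz}.

\begin{theorem}\label{thm:log}
Let $N>P/2$ and $\sigma\ge0$. Codes of fixed positive rate and error less than $1/2$ use at least $\log_2n-O(\log\log n)$ feedback bits, even if the receiver tosses coins.
\end{theorem}
\pf{Proof} Let $x(m,f)$ be the input for message $m$ and feedback sequence $f$. Suppose that two messages satisfy $\|x(m,f)-x(m',f)\|^2\le4nN$ for every $f$. The jammer can then always move the input to the midpoint of the two possible inputs, and the error is at least $1/2$.

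So every pair of messages can be colored by an $f$ for which the squared distance exceeds $4nN$. Among $K$ vectors of energy at most $nP$, some pair has squared distance at most $2nPK/(K-1)$. Hence there is no monochromatic clique of a constant size $K$. With $q=2^b\ge2$ colors, Ramsey's theorem gives $M\le q^{qK}$. Thus $\log_2M\le Kb2^b$.\eop

\begin{exam}
Let $P=1$, $N=0.9$ and $\sigma=0$. With $(1-\varepsilon)\log_2n$ feedback bits no positive rate is possible. Deterministic codes have no positive rate even with $n/\log n$ bits. With $O(\log n)$ bits and coins at the receiver, the capacity is $\frac12\ln(10/9)$, the same as with full feedback.
\end{exam}

Theorem~\ref{thm:det} locates the threshold exactly. We do not determine the largest deterministic rate below it.

\subsubsection*{Networks}

We now turn to jammed networks, which have output feedback on each edge and no Gaussian noise. Although both energy budgets are shared by the whole network, every edge behaves like a separate noiseless link.

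\begin{theorem}\label{thm:net}
Let $h_{e,1}\ge h_{e,2}\ge\cdots$ be the singular values of $H_e$, and put
\begin{align*}
C_e=\sum_i\tfrac12\ln^+\big(h_{e,i}^2P/N\big).
\end{align*}
Then $\mathcal R_0((C_e))\subseteq\mathcal R(P,N)$. If $h_{e,1}^2P\ne N$ for every edge, the two regions are equal.
\end{theorem}
\pf{Proof} Orthogonal changes of coordinates split the edges into scalar \emph{modes} $y=hx+z$ with $h>0$. Let $k$ be the total number of modes. The remaining input and output coordinates will not be used by our code or by our jammer.

\emph{Direct part.} Fix $\varepsilon>0$ and $\gamma>N/P$. Divide the time into a fixed number $F$ of frames of length $r$. In each frame, on each mode with $h^2>\gamma$, apply Lemma~\ref{lem:sk} to the signal $hx$, with $a=h/\sqrt\gamma$ and $u\in[0,1]$. The total transmitted energy is at most $O(1)+FrN/\gamma$, which is at most $FrP$ for large $r$. The estimate of $u$ is always within $a^{1-r}\sqrt{FrN}$. Thus in each frame, edge $e$ carries
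\begin{align*}
r\sum_i\tfrac12\ln^+(h_{e,i}^2/\gamma)-O(\ln r)
\end{align*}
nats without error. If $C_e>0$, this is at least $rC_e/(1+\varepsilon)$ for $\gamma$ close to $N/P$ and large $r$.

Take a point of $\mathcal R_0((C_e))$. By Lemma~\ref{lem:stack}, rates within $\varepsilon$ of it are achieved by codes with a fixed number $T$ of rounds, length $n\to\infty$ and vanishing error. Start a new instance of such a code in each of the first $F-T+1$ frames, and advance every active instance by one round per frame. Edge $e$ needs at most $nC_e$ nats per frame, so $r=\lceil(1+\varepsilon)n\rceil$ suffices. Let $n\to\infty$, then $F\to\infty$, then $\varepsilon\to0$.

\emph{A tracking jammer.} For the converse, fix $0<\gamma<N/P$ so close to $N/P$ that $h_{e,1}^2\le\gamma$ whenever $C_e=0$. Fix also $0<\eta<1/2$, and take a code of large length $n$, rates $R_i$ and error at most $\lambda$.

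We define an \emph{ideal execution} of this code. In it, the input of a mode is replaced by zero from the moment that the mode's own energy would exceed $nP$. A mode with $h^2\le\gamma$ is cancelled by $z_t=-hx_t$. Call the other modes \emph{live}. For a live mode put $\bar\eta=-\ln(1-\eta)$ and
\begin{align*}
s_t&=\frac1n+\eta\sum_{u\le t}(1-\eta)^{t-u}x_u^2,&
q_t&=\ln(ns_t)+t\bar\eta,\\
j_t&=\lfloor q_t/\sqrt\eta\rfloor,&
v_t&=\frac1n\,e^{\sqrt\eta\,j_t-t\bar\eta}.
\end{align*}
Thus $s_t$ is a running estimate of the input power, and $v_t$ is a rounded version of it. For every $\tau\le n$,
\begin{align}
e^{-\sqrt\eta}s_t\le v_t\le s_t\le1+\eta nP,\quad
\sum_{t\le\tau}v_t\le1+\sum_{t\le\tau}x_t^2 .\label{eq:v}
\end{align}
Since $\eta x_t^2\le s_t-(1-\eta)s_{t-1}$, we have
\begin{align*}
0\le\eta x_t^2/s_t\le1-e^{-(q_t-q_{t-1})}\le q_t-q_{t-1}.
\end{align*}
Also $q_0=0$, and $q_n\le n(\eta+2\eta^2)$ for large $n$. Hence the integers $B_t=j_t-j_{t-1}$ are nonnegative, and
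\begin{align}
\sum_tB_t\le2\sqrt\eta\,n,\qquad
\sum_t\frac{x_t^2}{v_t}\le e^{\sqrt\eta}(1+2\eta)\,n .\label{eq:track}
\end{align}
With $\alpha=\gamma/h^2$ and independent standard Gaussians $G_t$, the jammer sends
\begin{align*}
z_t=-\alpha hx_t+\sqrt{\gamma(1-\alpha)v_t}\;G_t .
\end{align*}

Let $\tau$ be the first time at which the total jamming energy exceeds $nN$, or $n$ if there is none. The jamming before $\tau$ is admissible. So through time $\tau$ the total input energy is at most $nP$, and no input has been replaced.

Given the past and the current inputs, $z_t^2$ has mean $\gamma(\alpha x_t^2+(1-\alpha)v_t)$ and variance at most $4\gamma^2v_t(x_t^2+v_t)$ on a live mode. On a cancelled mode $z_t^2\le\gamma x_t^2$. By \eqref{eq:v}, the conditional means through time $\tau$ add up to at most $\gamma(nP+k)$. The conditional variances add up to at most $4\gamma^2(1+\eta nP)(2nP+k)$.

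Chebyshev's inequality for the stopped martingale now shows that, for large $n$, the budget is exceeded with probability at most $K'\eta$. Here $K'$ depends only on $P,N,\gamma$. An admissible jammer can follow the ideal one until that happens. The ideal execution therefore has error at most $\lambda+K'\eta$.

\emph{Emulation.} On a live mode the output is
\begin{align*}
y_t=\sqrt{\gamma(1-\alpha)v_t}\,(A_t+G_t),\quad
A_t=\sqrt{\frac{h^2}\gamma-1}\;\frac{x_t}{\sqrt{v_t}} .
\end{align*}
The numbers $B_1,\ldots,B_t$ determine $v_t$. It is therefore enough to simulate the channel $(A_t,B_t)\mapsto(A_t+G_t,B_t)$. Its mutual information satisfies
\begin{align*}
I_t\le\phi(\mathbb EB_t)+\tfrac12\ln(1+\mathbb EA_t^2),
\end{align*}
where $\phi(u)=(1+u)\ln(1+u)-u\ln u$ is the largest entropy of a nonnegative integer variable of mean $u$. Concavity and \eqref{eq:track} give
\begin{align*}
\frac1n\sum_tI_t\le\phi(2\sqrt\eta)
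+\tfrac12\ln\Big(1+\Big(\frac{h^2}\gamma-1\Big)e^{\sqrt\eta}(1+2\eta)\Big).
\end{align*}
The right side tends to $\frac12\ln(h^2/\gamma)$ as $\eta\to0$. Given $\varepsilon>0$, choose $\gamma$ and then $\eta$ so that $K'\eta\le\varepsilon$, and so that these bounds add up to less than $(1+\varepsilon)C_e$ on each edge with $C_e>0$. The other edges have no live mode.

Run $K_0$ independent ideal executions together. At each time and on each live mode, apply the strong functional representation lemma to the $K_0$ pairs $(A_t,B_t)$, with fresh shared randomness, and send the description over the noiseless edge. Both ends can compute the simulated outputs, so the feedback costs nothing. By induction on time, the joint law of the executions is reproduced exactly. The expected description length is $K_0I_t+O(\ln K_0)$ nats.

Now run $K_1$ independent groups of this kind. For each time and live mode, reserve $K_1$ times one bit more than the expected length. By the law of large numbers, the probability of an overflow tends to zero as $K_1\to\infty$. For large $K_0$, edge $e$ carries at most $(1+\varepsilon)K_0K_1nC_e$ nats. Lemma~\ref{lem:stack} shows that the rates
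\begin{align*}
\frac{\max\{(1-\lambda-\varepsilon)R_i-1/n,\,0\}}{1+\varepsilon}
\end{align*}
lie in $\mathcal R_0((C_e))$. Let $n\to\infty$ and $\lambda\to0$, and then $\varepsilon\to0$.\eop

For a single link with matrix $H$, Theorem~\ref{thm:net} gives the feedback capacity $\sum_i\frac12\ln^+(h_i^2P/N)$, and the code in the proof has zero error. Here the boundary case $h_1^2P=N$ follows by decreasing $N$ slightly. For a single multicast, Theorem~\ref{thm:net} and~\cite{acly} show that the capacity is the smallest source-to-sink cut with edge weights $C_e$. For general demands, the boundary case raises the question of whether an edge of vanishing capacity can matter in a noiseless network, which we do not address.

\end{document}
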